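\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{asp}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\wdt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dfc}{def}

\begin{document}
\title{Averaging of Lyapunov Exponents for Fast-Slow Jump Diffusions and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
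\maketitle

\begin{abstract}
This paper studies whether the Lyapunov exponents of a linear jump diffusion in a fast
Markov environment converge to those of the averaged equation. For every irreducible,
positive recurrent environment, all exponents converge as the time-scale ratio tends to
zero outside a set of zero logarithmic density. This set is empty if the environment mixes
at rate $o(1/\ln t)$. The rate is sharp: at rate $O(1/\ln t)$, an arbitrarily fast
environment can stabilize a system whose average is unstable. The dimension is arbitrary,
and no nondegeneracy, irreducibility or positivity is required of the slow equation. The
results are applied to linearizable coupled systems, and they prove a conjecture of
Chitour, Mazanti, Monmarch\'e, and Sigalotti on randomly switched systems.
\end{abstract}

\section{Introduction}
Models in control engineering, ecology, and finance often contain components that evolve at
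very different speeds and are exposed to both continuous noise and sudden shocks. The
averaging principle \cite{Kh68} replaces such a model by a simpler one from which the fast
component has been integrated out. It is a statement about bounded time intervals, whereas
stability concerns the whole future. Several questions arise. If the averaged system is
unstable, must the original system be unstable? Does the averaged system give the correct
rates of growth and decay? How well must the fast component mix?

That stability passes from a limit system to the original one has been shown in many
settings; see \cite{BP78,Gem79,Kh12,LMR14}. The converse has required additional structure.
Nguyen, Nguyen, Nguyen, and Yin \cite{NNNY} ask how to read the stability of the slow part
of a coupled jump diffusion from the limit system. They pass to the limit in the invariant
measure of the angular process, assuming that the noise is nondegenerate and that the slow
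noise coefficients do not depend on the fast variable. For ordinary differential equations,
convergence of the top exponent is known for certain planar systems \cite{BLMZ} and under
positivity assumptions \cite{BS19,BLSS,MS23}. For general matrices it was left open in
\cite{CMMS}, even when the environment is a finite Markov chain.

The difficulty is that the averaged angular process may have many invariant measures, each
with its own growth rate. Weak convergence does not tell which of them is selected. The
same difficulty occurs for products of independent matrices. There the exponents are
continuous under irreducibility \cite{FK83} and can be discontinuous without it
\cite{Kif82}. They are always continuous if the laws are compactly supported and their
supports converge \cite{BV17,AEV}; see \cite{Bar26} for a recent quantitative version.
These theorems do not cover averaging, in which the factors are dependent and rare
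excursions of the environment produce large perturbations.

Let $X$ be a Markov process with invariant probability measure $\mu$, and put
$X^\eps(t)=X(t/\eps)$. We consider the $d\times d$ matrix equation
\begin{equation}\label{e:Y}
dY^\eps=B(X^\eps)Y^\eps dt+\sum_l\Sigma_l(X^\eps)Y^\eps dW_l
+\int\Gamma(X^\eps(t-),\phi)Y^\eps(t-)\wdt N(dt,d\phi),\qquad Y^\eps(0)=I,
\end{equation}
where the $W_l$ are finitely many independent Brownian motions and $\wdt N$ is a
compensated Poisson random measure with intensity $dt\,\nu(d\phi)$. This is the
linearization of a fully coupled fast-slow system at an equilibrium of its slow component.
The averaged equation is
\begin{equation}\label{e:bar}
d\bar Y=\bar B\bar Ydt+\sum_l\bar\Sigma_l\bar Yd\bar W_l
+\int\Gamma(x,\phi)\bar Y(t-)\wdt N_0(dt,dx,d\phi),\qquad \bar Y(0)=I.
\end{equation}
Here $\bar B=\mu(B)$,
$\sum_l\bar\Sigma_l\otimes\bar\Sigma_l=\mu(\sum_l\Sigma_l\otimes\Sigma_l)$, and $N_0$ has
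intensity $dt\,\mu(dx)\nu(d\phi)$. We prove that the Lyapunov exponents of \eqref{e:Y}
converge to those of \eqref{e:bar} outside a thin set of values of $\eps$, and we find the
sharp mixing rate that removes this set.

The idea is to compare two times. The first is the waiting time for an excursion of the
environment long enough to throw a solution into a slowly growing direction. The second is
the time the solution needs to recover. We show that the recovery time is
$O(\ln(1/\eps))$. The reason is that, in fast time, the solution is an analytic function of
$\sqrt\eps$. Thus a subspace is either exactly invariant, and can be factored out, or is
moved by at least a fixed power of $\eps$. Averaging therefore holds when long excursions
occur at rate $o(1/\ln(1/\eps))$.

Several tools are borrowed. On logarithmic time intervals we use the theorem of Avila,
Eskin, and Viana \cite{AEV}. We use Nummelin splitting \cite{Num84} of the resolvent chain,
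as in \cite{LL08}. Lemma \ref{l:flag} is in the spirit of the algebraic hull of a cocycle
\cite{Zim84}, and the resampling in Lemma \ref{l:rec} is akin to pivoting \cite{Gou22}.
Estimate \eqref{e:AP} is a form of the avalanche principle \cite{GS01}. Our counterexample
realizes the mechanism of \cite{Kif82} in one fixed environment.

Section \ref{s:main} states and proves the main theorem. Section \ref{s:app} treats
linearizable systems and switched systems. Section \ref{s:stab} proves sharpness through a
stabilization example, and Section \ref{s:con} concludes.

\section{Lyapunov Exponents of Fast-Slow Jump Diffusions}\label{s:main}
We write $|\cdot|$ for the norm of a vector, $\|\cdot\|$ for the operator norm, and
$\wedge^k$ for the $k$-th exterior power. Constants $c,C>0$ do not depend on $\eps$, and
$O_P,o_P$ refer to convergence in probability. We call $t$ slow time and $t/\eps$ fast
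time. We often drop the superscript $\eps$ and write $Y(u,t)=Y(t)Y(u)^{-1}$.

\begin{asp}\label{a:1}
$X$ is a c\`adl\`ag Markov process on a Polish space $\Sc$, with Borel transition function
$P_t$ and invariant probability measure $\mu$. The resolvent $R=\int_0^\infty e^{-t}P_tdt$
satisfies $\mu\ll R(x,\cdot)$ for every $x\in\Sc$.
\end{asp}

\begin{asp}\label{a:2}
The measure $\nu$ is finite. The functions $B$, $\Sigma_l$, $\Gamma$, and $(I+\Gamma)^{-1}$
are bounded and measurable. The processes $X$, $W$, and $N$ are independent.
\end{asp}

\begin{rem}
Every positive Harris recurrent process satisfies the irreducibility condition in
Assumption \ref{a:1}. Periodic and degenerate processes are allowed. Any of $B$,
$\Sigma_l$, $\Gamma$ may vanish.
\end{rem}

Unless stated otherwise, $X(0)$ has law $\mu$. Then $X$ is stationary and ergodic. The
exponents $\lambda^\eps_1\ge\dots\ge\lambda^\eps_d$ are defined by the almost sure limits
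\begin{equation}\label{e:def}
\Lambda_k^\eps:=\lambda_1^\eps+\dots+\lambda_k^\eps
=\lim_{t\to\infty}\frac1t\ln\|{\wedge^k}Y^\eps(t)\|
=\inf_{t>0}\frac1t\E\ln\|{\wedge^k}Y^\eps(t)\|.
\end{equation}
Define $\bar\lambda_k$ and $\bar\Lambda_k$ in the same way from \eqref{e:bar}. The mixing
coefficient of $X$ is $\beta(t)=\int\|P_t(x,\cdot)-\mu\|_{TV}\,\mu(dx)$.

We also need a regeneration structure. There are a set $\Sc_0$ with $\mu(\Sc_0)>0$, a number
$\alpha>0$, and a probability measure $\chi$ such that $R(x,\cdot)\ge\alpha\chi$ for
$x\in\Sc_0$. Indeed, such a bound holds for some power of the irreducible kernel
$2\int_0^\infty e^{-2t}P_tdt$ \cite[Theorem 5.2.2]{MT}, and each of its powers is at most a
constant multiple of $R$. Let $0=e_0<e_1<\cdots$ be an independent Poisson clock of rate
one in fast time. If a step $[e_{i-1},e_i]$ takes $X$ from $x$ to $y$, we declare it a
\emph{link} by tossing a coin with success probability
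$\alpha1_{\Sc_0}(x)\frac{d\chi}{dR(x,\cdot)}(y)$.

Given the past at time $e_{i-1}$, the step is a link with probability $\alpha1_{\Sc_0}(x)$.
If it is one, its endpoint has law $\chi$ and its length has density at most
$\alpha^{-1}e^{-t}$. So what happens after a link has law $\PP_\chi$ and is independent of
what happened before that link began. Under $\PP_\chi$, the ends of the links cut the path
into identically distributed, one-dependent \emph{cycles}. Let $\tau$ be the length of the
first cycle. Kac's formula for the split chain \cite{Num84} gives
\begin{equation}\label{e:kac}
\chi\le C\mu,\qquad \E_\chi\tau<\infty,\qquad
\E_\chi\int_0^\tau f(X(t))dt=\mu(f)\,\E_\chi\tau .
\end{equation}

Our main result is the following.

\begin{thm}\label{t:main}
Let Assumptions \ref{a:1} and \ref{a:2} hold.
\begin{itemize}
\item[\rm(i)] For every $k$, $\limsup_{\eps\to0}\Lambda_k^\eps\le\bar\Lambda_k$.
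\item[\rm(ii)] There is a set $\mathcal E\subset(0,\frac12)$, depending only on $X$, such
that
\begin{equation}\label{e:thin}
\int_{\mathcal E}\frac{d\eps}{\eps\ln(1/\eps)}<\infty\qquad\text{and}\qquad
\lim_{\eps\to0,\ \eps\notin\mathcal E}\lambda_k^\eps=\bar\lambda_k,\quad k=1,\dots,d.
\end{equation}
\item[\rm(iii)] One can take $\mathcal E=\emptyset$ if $\PP_\chi(\tau>t)=o(1/(t\ln t))$.
This condition holds if $\beta(t)=o(1/\ln t)$.
\end{itemize}
\end{thm}

Part (i) is the easy direction. The integral condition in \eqref{e:thin} implies that
$\mathcal E$ has zero logarithmic density. In particular
$\limsup_{\eps\to0}\lambda_1^\eps=\bar\lambda_1$, with no mixing assumption. Theorem
\ref{t:sharp} shows that $o$ cannot be replaced by $O$ in either condition of (iii).

\begin{exam}
Let $X$ be a scalar Ornstein--Uhlenbeck process with mean zero, and let
$B(x)=\diag(a_i)+K\sin x$ with an arbitrary matrix $K$. Take $\Sigma_1=\diag(\sigma_i)$ and
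jumps $\Gamma=\diag(c_i)$, $c_i>-1$, at rate one. Each coordinate axis carries an invariant
measure of the averaged angular process, so its invariant measure is not unique. By Theorem
\ref{t:main}, the $\lambda^\eps_k$ converge to the decreasing rearrangement of the numbers
$a_i-\sigma_i^2/2+\ln(1+c_i)-c_i$.
\end{exam}

We will use the following result. For a compactly supported law $\Pi$ on $GL(d,\R)$, let
$\Lambda_k(\Pi)$ be the sum of the first $k$ exponents of a product of independent matrices
with law $\Pi$.

\begin{thm}[{\cite[Theorem B and Section 2]{AEV}}]\label{t:AEV}
Let $\Pi_j$ and $\Pi$ be compactly supported. If $\Pi_j\to\Pi$ weakly and
$\supp\Pi_j\to\supp\Pi$ in the Hausdorff distance, then
$\Lambda_k(\Pi_j)\to\Lambda_k(\Pi)$ for every $k$.
\end{thm}

To simplify the notation, we absorb the compensator into $B$ and add to $\nu$ an atom at
which $\Gamma=0$. The points of $N$ are called \emph{marks}. They arrive at a rate
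$\kappa>0$, and a mark multiplies $Y$ by $J=I+\Gamma(X^\eps(t),\phi)$. With positive
probability a mark is idle, that is, $J=I$. Let $\Phi$ and $\bar\Phi$ solve \eqref{e:Y} and
\eqref{e:bar} without the marks.

By the \emph{environment} we mean $X$, the clock, and the coins. Conditionally on it, the
Burkholder--Davis--Gundy and Gronwall inequalities give the following bounds. Here $p\ge1$,
and the suprema are over $t\le u\le v\le t+h$ with $h\le1$:
\begin{equation}\label{e:mom}
\E\sup\|Y(u,v)^{\pm1}\|^p\le C_p,\qquad \E\sup\|\Phi(u,v)-I\|^4\le Ch^2 .
\end{equation}
Also $\E\|Y(t,t+h)-I\|\le C\sqrt h\,e^{Ch}$ for all $h>0$. Summing over unit intervals and
using the Cauchy--Schwarz inequality, we see that for $n\to\infty$ and any random times
$\rho\le\rho'$,
\begin{equation}\label{e:shift}
\rho=O_P(n),\quad \rho'-\rho=o_P(n)\quad\Longrightarrow\quad
\ln\|Y(\rho,\rho')^{\pm1}\|=o_P(n).
\end{equation}

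We begin with two lemmas. Lemma \ref{l:theta} estimates
\[
\theta(\eps)=\eps^{-1}\E_\chi\big[\min(\eps\tau,1)^2\big],
\]
which bounds the rate of long excursions. Note that $c\eps\le\theta(\eps)\to0$. Lemma
\ref{l:weak} is the averaging principle on bounded intervals.

\begin{lm}\label{l:theta}
There is a set $\mathcal E$ satisfying the integral condition in \eqref{e:thin} such that
\begin{equation}\label{e:theta}
\theta(\eps)\ln(1/\eps)\to0
\end{equation}
as $\eps\to0$ outside $\mathcal E$. If $\beta(t)=o(1/\ln t)$, then
$\PP_\chi(\tau>t)=o(1/(t\ln t))$. The latter implies \eqref{e:theta} with no exceptional
set.
\end{lm}

\begin{proof}
We have $\int_0^\infty\theta(\eps)\,d\eps/\eps=2\E_\chi\tau<\infty$. Choose
$w(\eps)\to\infty$ with $\int_0^{1/2}w\theta\,d\eps/\eps<\infty$, and take
$\mathcal E=\{\eps<\frac12:w(\eps)\theta(\eps)\ln(1/\eps)>1\}$. This proves the first claim.
The last claim follows from $\theta(\eps)=2\eps\int_0^{1/\eps}t\,\PP_\chi(\tau>t)dt$.

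Let $\mathsf n$ be the index of the first link and $K_m$ the number of links among the
first $m$ steps. The process $K_m-\alpha\sum_{i<m}1_{\Sc_0}(X(e_i))$ is a martingale with
bounded increments. Under $\PP_\mu$, the covariance of the indicators at lag $i$ is at most
$\E\beta(e_i)\le\beta(i/2)+Ce^{-ci}$. Chebyshev's inequality gives
\[
\PP_\mu(\mathsf n>m)=\PP_\mu(K_m=0)\le\frac Cm\Big(1+\sum_{i\le m}\beta(i/2)\Big)
=o(1/\ln m).
\]
By Kac's formula,
$\PP_\mu(\mathsf n>m)=\alpha\mu(\Sc_0)\sum_{i\ge m}\PP_\chi(\mathsf n>i)
\ge cm\,\PP_\chi(\mathsf n>2m)$. Finally,
$\PP_\chi(\tau>t)\le\PP_\chi(\mathsf n>\lfloor t/2\rfloor)+Ce^{-ct}$.
\end{proof}

\begin{lm}\label{l:weak}
Under $\PP_\mu$ and under $\PP_\chi$, the process $\Phi$ converges in law to $\bar\Phi$,
jointly with the mark times and jump matrices. Moreover, Theorem \ref{t:main}(i) holds, and
$\Lambda_d^\eps\to\bar\Lambda_d$.
\end{lm}

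\begin{proof}
Condition on $X$. The process $\int B(X^\eps)dt+\sum_l\int\Sigma_l(X^\eps)dW_l$ is Gaussian
with independent increments and bounded characteristics. By the ergodic theorem, its mean
and covariance converge locally uniformly to the averaged ones. Hence the solutions of the
linear equations it drives converge in law \cite{KP91}. The pairs (mark time, jump matrix)
form an independent Poisson process, whose intensity converges weakly by the ergodic
theorem. Thus $Y^\eps(t)$ converges in law to $\bar Y(t)$. By \eqref{e:mom},
$\E\ln\|{\wedge^k}Y^\eps(t)\|\to\E\ln\|{\wedge^k}\bar Y(t)\|$. Now use \eqref{e:def} and
the identity $\Lambda_d^\eps=\E\ln|\det Y^\eps(1)|$.
\end{proof}

From now on, $\eps\to0$ along a sequence that satisfies \eqref{e:theta}. The next two
lemmas extend averaging to intervals of length $c\ln(1/\eps)$. To apply Theorem
\ref{t:AEV}, we cut the solution into bounded independent pieces.

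Put $B^\circ=B-\frac12\sum_l\Sigma_l^2$ and $b=B^\circ-\mu(B^\circ)$. Let $\wdt\Phi$ be
defined as $\Phi$, with $B$ replaced by $B-b$. Since $\mu(b)=0$, it also converges in law
to $\bar\Phi$. For a path $\Psi$, let $\sigma(\Psi)$ be the minimum of $1$ and the first
time at which $\|\Psi\|+\|\Psi^{-1}\|\ge\varrho$. Fix $\varrho>2$ such that $\sigma$ is
almost surely continuous at $\bar\Phi$. This excludes only countably many values. With $T$
denoting the first mark time, put
\[
\bar\varsigma=\min(\sigma(\bar\Phi),T),\qquad \varsigma=\min(\sigma(\wdt\Phi),T).
\]
The law $\bar\Pi$ of $\bar Y(\bar\varsigma)$ has compact support in $GL(d,\R)$. Let
$[\varsigma',\varsigma'']$ be, in slow time, the first link that starts at or after
$\varsigma$. Put $g=Y(\varsigma')$.

\begin{lm}\label{l:piece}
Under $\PP_\chi$, the pair $(g,\varsigma)$ converges in law to
$(\bar Y(\bar\varsigma),\bar\varsigma)$. For every $\delta>0$,
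\[
\PP_\chi\{\dist(g,\supp\bar\Pi)>\delta\}+\PP_\chi\{\varsigma''-\varsigma>\delta\}
\le C_\delta\theta(\eps).
\]
\end{lm}

\begin{proof}
\emph{Step 1: supports.} Let $\mathcal P$ be the support of the law of $\bar\Phi$ on
$[0,1]$, and let $\mathcal U$ be the span of the $\bar\Sigma_l$. By the support theorem
\cite{SV72,GP90}, $\mathcal P$ is the closure of the set of solutions of
$\dot\Psi=(\mu(B^\circ)+u(t))\Psi$, $\Psi(0)=I$, with piecewise constant
$u(t)\in\mathcal U$.

We claim that $\wdt\Phi\in\mathcal P$ almost surely. Its drift is
$\mu(B^\circ)+\frac12\sum_l\Sigma_l^2$, and $\Sigma_l(x)\in\mathcal U$ for $\mu$-almost
every $x$. Given $X$, approximate the functions $\Sigma_l(X^\eps(\cdot))$ boundedly in
$L^2[0,1]$ by $\mathcal U$-valued step functions. The corresponding solutions lie in
$\mathcal P$, by the support theorem on each step. They converge to $\wdt\Phi$ in
probability, which proves the claim.

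Let $\mathcal J$ be the support of the law of $I+\Gamma$ under $\mu\otimes\nu$. It contains
$I$. The first mark of the averaged system can fall near any time, independently of
$\bar\Phi$. Therefore
\begin{equation}\label{e:supp}
J\Psi(t)\in\supp\bar\Pi\qquad\text{for } J\in\mathcal J,\ \Psi\in\mathcal P,\
t\le\sigma(\Psi).
\end{equation}

\emph{Step 2: comparison of $\Phi$ and $\wdt\Phi$.} Define
\[
b_\eps=\frac{\E_\chi[\int_0^\tau b(X)dt;\ \eps\tau\le1]}{\E_\chi[\tau;\ \eps\tau\le1]},
\qquad \Delta(t)=\int_0^t\big(b(X^\eps(u))-b_\eps\big)du .
\]
By \eqref{e:kac}, $b_\eps\to0$. Let $m=\lceil2/\eps\rceil$. Outside an event of probability
$C\theta$, the first $m$ cycles cover the slow interval $[0,1]$ and each has slow length at
most $1$. The increments of $\Delta$ over the cycles, set to zero for longer cycles, are
centered and one-dependent. Their second moments are at most $C\eps\theta$. We apply Doob's
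inequality to the even and odd cycles separately and bound the incomplete cycle by its
length. Since $\Delta$ is bounded on $[0,1]$, this gives
$\E_\chi\sup_{t\le1}\|\Delta(t)\|^2\le C\theta$.

Let $\Phi'$ be the solution with drift $B-b+b_\eps$. The difference $\Phi-\Phi'$ solves a
linear equation with forcing term
$\int_0^t(d\Delta)\Phi=\Delta(t)\Phi(t)-\int_0^t\Delta\,d\Phi$. Conditioning on the
environment and using Gronwall's inequality, we get
$\E_\chi\sup_{t\le1}\|\Phi-\Phi'\|^2\le C\theta$. Next, $\Psi=\wdt\Phi^{-1}\Phi'$ solves
$\dot\Psi=\wdt\Phi^{-1}b_\eps\wdt\Phi\Psi$. Hence $\|\Phi'-\wdt\Phi\|\le C\|b_\eps\|$
pathwise up to time $\sigma:=\sigma(\wdt\Phi)$. Consequently, for small $\eps$,
\begin{equation}\label{e:close}
\PP_\chi\Big\{\sup_{t\le\sigma}\|\Phi(t)-\wdt\Phi(t)\|>\delta\Big\}\le C_\delta\theta .
\end{equation}

\emph{Step 3: the overshoot.} The interval $[\varsigma,\varsigma'']$ lies in two
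consecutive cycles. Call a pair of consecutive cycles, of total slow length $h$,
\emph{bad} if $h>\delta$, or it contains two marks, or $\|\Phi(u,v)-I\|>\delta$ for some
$u\le v$ in it. By \eqref{e:mom}, a pair is bad with conditional probability at most
$C_\delta\min(h,1)^2$ given the environment. So one of the first $m$ pairs is bad with
probability at most $C_\delta\theta$.

Exclude this event, the event in \eqref{e:close}, and the exceptional event of Step 2. Then
$\varsigma''-\varsigma\le\delta$, and $g$ is within $C\delta$ of $J\wdt\Phi(\varsigma)$.
Here $J$ is the first jump matrix if $T\le\varsigma'$, and $J=I$ otherwise. The stated
bound follows from \eqref{e:supp}. Also
$\PP_\chi(\sigma<T\le\varsigma')\le\kappa\delta+C_\delta\theta$. Together with Lemma
\ref{l:weak} and the choice of $\varrho$, this gives the convergence in law.
\end{proof}

\begin{lm}\label{l:log}
There is $c_0>0$ such that, if $t\to\infty$ and $t\le c_0\ln(1/\eps)$, then
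$t^{-1}\ln\|{\wedge^k}Y^\eps(t)\|\to\bar\Lambda_k$ in probability for every $k$.
\end{lm}

\begin{proof}
The first link ends at slow time $O_P(\eps)$. By \eqref{e:shift}, we may therefore work
under $\PP_\chi$. Repeat the construction of $g$ from time $\varsigma''$, and so on. After
$m=\lfloor t/\E\bar\varsigma\rfloor$ repetitions we reach a time $t_m$ with
\[
Y(t_m)=h_mg_m\cdots h_1g_1 .
\]
The $g_j$ are independent copies of $g$, and the $h_j$ are the transition matrices over the
chosen links. Since $m\theta\to0$, Lemma \ref{l:piece} shows that all $m$ overshoots are at
most $\delta$ with probability tending to one. The law of large numbers then gives
$t_m=t+o_P(t)$.

By \eqref{e:theta}, we can choose $\delta_\eps\to0$ so slowly that
$m\,\PP_\chi\{\dist(g,\supp\bar\Pi)>\delta_\eps\}\to0$. Let $\Pi_\eps$ be the law of $g$
conditioned on $\dist(g,\supp\bar\Pi)\le\delta_\eps$. The law of $(g_1,\dots,g_m)$ is
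within $o(1)$ of $\Pi_\eps^{\otimes m}$ in total variation. Also $\Pi_\eps\to\bar\Pi$
weakly, and the supports converge. By Theorem \ref{t:AEV} and the strong Markov property of
$\bar Y$,
\[
\Lambda_k(\Pi_\eps)\to\Lambda_k(\bar\Pi)=\bar\Lambda_k\,\E\bar\varsigma .
\]
Under $\Pi_\eps^{\otimes m}$, the variable $Z=m^{-1}\ln\|{\wedge^k}(g_m\cdots g_1)\|$ is
uniformly bounded, and $\E Z\ge\Lambda_k(\Pi_\eps)$ by subadditivity. Cutting the product
into blocks of a large fixed length and using the law of large numbers gives
$Z\le\Lambda_k(\bar\Pi)+o_P(1)$. Hence $Z\to\Lambda_k(\bar\Pi)$ in probability.

It remains to remove the links. Their fast lengths have density at most $\alpha^{-1}e^{-u}$,
so $\E\|h_j-I\|\le C\sqrt\eps$. With probability tending to one,
$\|h_j-I\|\le\eps^{1/4}$ and $\|g_j^{\pm1}\|\le K$ for all $j\le m$, where $K$ depends only
on $\bar\Pi$. Choose $c_0$ such that $K^{2m}\le\eps^{-1/8}$. Moving the $h_j$ to the left
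by conjugation gives $Y(t_m)=(I+O(m\eps^{1/8}))\,g_m\cdots g_1$. We conclude by
\eqref{e:shift}.
\end{proof}

The next three lemmas prove recovery in logarithmic time. Fix $k$, and put
$V=\wedge^k\mathbb C^d$ and $D=\dim V$. For the rest of this section, all matrices act on
$V$ through $\wedge^k$.

In fast time, with $s=\sqrt\eps$ and rescaled Brownian motions, $\Phi$ solves
\[
d\Phi=s^2B(X)\Phi\,du+s\sum_l\Sigma_l(X)\Phi\,dW_l .
\]
The coefficient of $s^j$ in its Picard series at time $u$ has $L^2$ norm at most
$C_u^j/\sqrt{\lfloor j/2\rfloor!}$. So $\Phi$ is almost surely an entire function of $s$.
By Liouville's formula, so is its inverse.

A \emph{run} from $x$ is obtained by following $X$ for an independent exponential fast time
of mean one. We record the endpoint and the entire function $\Phi$. A \emph{probe} consists
of a run, one mark with law $\nu/\kappa$, and a second run. We record its endpoint $y$ and
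the entire function $G=\Phi_2J\Phi_1$. The law of a probe does not depend on $\eps$, and we
write it as $R^2(x,dy)Q_{x,y}(dG)$. Idle marks have positive probability, and all the
durations have positive densities. Hence:
\begin{itemize}
\item[$(*)$] A run, two successive runs, and a probe preceded or followed by a run all have
laws that are absolutely continuous with respect to the law of a probe from the same
starting point.
\end{itemize}

Let $\mathbb K$ be the field of meromorphic functions on $\mathbb C$. Let $\A(x,y)$ be the
smallest unital $\mathbb K$-algebra of $D\times D$ matrices that contains $G^{-1}G'$ for
$Q_{x,y}\otimes Q_{x,y}$-almost every $(G,G')$. Since dimensions are finite, it is almost
surely generated by the $G_0^{-1}G_j$, where $G_0,G_1,\dots$ are independent with law
$Q_{x,y}$. Dimensions and inclusions of these algebras are decided by minors of such
samples, so the sets considered below are measurable. For a $\mathbb K$-algebra $\A$, let
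$\A_s$ be the complex algebra formed by the values at $s$ of its entire elements.

\begin{lm}\label{l:flag}
For each $x$ there is an algebra $\A(x)$ with $\A(x,y)=\A(x)$ for $\mu$-almost every $y$.
For each $\eps$ there is a measurable family of flags
\[
L(x):\quad 0=L_0(x)\subset L_1(x)\subset\dots\subset L_m(x)=V
\]
with the following properties. For $\mu$-almost every $x$, the flag $L(x)$ is a composition
series for $\A(x)_{\sqrt\eps}$. Moreover, $Y(u,t)L(X^\eps(u))=L(X^\eps(t))$ almost surely
whenever $u\le t$ are deterministic, or are functions of the clock and the mark times.
\end{lm}

\begin{proof}
The measure $Q_{x,z}$ is carried by one set of the form $G_*\A(x,z)$, and a
finite-dimensional algebra contains the inverses of its invertible elements. Therefore
$G^{-1}G'\in\A(x,z)$ almost surely whenever $(z,G)$ and $(z,G')$ both have laws absolutely
continuous with respect to a probe from $x$. This holds however they are coupled.

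Take two conditionally independent probes $G,G'$ from $x$ to $y$, and append to both the
same run $\Phi$ from $y$ to $z$. By $(*)$, we have
$G^{-1}G'=(\Phi G)^{-1}\Phi G'\in\A(x,z)$. Since $\mu\ll R(y,\cdot)$, it follows that
$\A(x,y)\subset\A(x,z)$ for $R^2(x,dy)\mu(dz)$-almost every $(y,z)$. Since also
$\mu\ll R^2(x,\cdot)$, symmetry shows that $\A(x,z)$ equals a fixed algebra $\A(x)$ for
$\mu$-almost every $z$. Moreover, $\A(x,y)\subset\A(x)$ for $R^2(x,\cdot)$-almost every $y$.

Choose $o\in\Sc$ minimizing $\dim\A(o)$. Place a run $\Phi$ from $o$ to $x$ before two
probes from $x$. The same argument gives $\Phi^{-1}\A(x)\Phi\subset\A(o)$. By minimality,
\begin{equation}\label{e:conj}
\A(x)=\Phi\A(o)\Phi^{-1}\quad\text{almost surely.}
\end{equation}

Now evaluate at $s=\sqrt\eps$, and let $L^o$ be a composition series for $\A(o)_s$. For
probes from $o$ with a common endpoint $y$, the matrix $G^{-1}G'$ preserves $L^o$. So
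$GL^o$ is almost surely a function $L(y)$ of the endpoint. By $(*)$, a run $\Phi$ from $o$
to $x$ satisfies $\Phi L^o=L(x)$. Thus $L(x)$ is a composition series for $\A(x)_s$, by
\eqref{e:conj}.

Applying $(*)$ to two successive runs shows that, for $\mu$-almost every $x$, a run from
$x$ to $y$ maps $L(x)$ to $L(y)$. Comparing $\Phi_2J\Phi_1$ with $\Phi_2\Phi_1$ shows that
$JL(x)=L(x)$ for $\mu\otimes\nu$-almost every $(x,\phi)$. So, under $\PP_\mu$, the flags
are carried by $\Phi(u,t)$ for almost every length $t-u$. Every length is the sum of two
such lengths, so this holds for all lengths. Conditioning on the clock and the mark times
completes the proof.
\end{proof}

We call $F_i(x)=L_i(x)/L_{i-1}(x)$, with the quotient norm, a \emph{factor}. Let
$A^{(i)}(u,t)$ be the map induced on it by $Y(u,t)$. This map is a compression of $Y(u,t)$.
Hence its singular values, and the norm of its inverse, are bounded by those of $Y(u,t)$.
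For an operator $a$ on a factor $F$ and a subspace $F'\subset F$, put
\[
\dfc(a,F')=\max\{\dist(af,F'):f\in F',\ |f|=1\}.
\]
A \emph{sample} from $x$ consists of $y$ with law $R^2(x,\cdot)$ and independent
$G_0,\dots,G_q$ with law $Q_{x,y}$. Put $a_j=G_0^{-1}G_j$. The sample is \emph{$M$-good}
if, for every $\eps\le1/M$ in our sequence and with $s=\sqrt\eps$,
\begin{equation}\label{e:good}
\max_j\|G_j(s)^{\pm1}\|\le M,\qquad \max_j\dfc(a_j(s),F')\ge\eps^M
\end{equation}
for every factor $F=F_i(x)$ and every subspace $0\ne F'\subsetneq F$.

\begin{lm}\label{l:good}
There are $q$ and $M$ such that a sample from $x\sim\mu$ is $M$-good with positive
probability.
\end{lm}

\begin{proof}
By Lemma \ref{l:flag}, for large $q$ the $a_j$ generate $\A(x)$ with positive probability.
It suffices to show that almost every such sample is $M$-good for some $M$. Constants in
this proof may depend on the sample. The first bound in \eqref{e:good} is clear.

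Choose a $\mathbb K$-basis $w_1,\dots,w_r$ of $\A(x)$ made of words in the $a_j$. For small
$s\ne0$, the $w_i(s)$ are linearly independent. They then span $\A(x)_s$, because
$w\wedge w_1\wedge\dots\wedge w_r\equiv0$ for every $w\in\A(x)$. The matrix
$\Theta(s)=(\tr w_i(s)w_j(s))_{i,j}$ is entire. Consider a minor of maximal size that does
not vanish identically. It shows that, for some $\ell$ and all small $s\ne0$, the nonzero
singular values of $\Theta(s)$ are at least $c|s|^\ell$.

Let $Z$ be an operator of norm one on a factor $F$. By Wedderburn's theorem, some
$a'\in\A(x)_s$ acts as $Z$ on $F$ and as zero on all factors not isomorphic to $F$. Then
$\tr(a'w)=m_F\tr_F(Zw)$ for $w\in\A(x)_s$, where $m_F$ is the multiplicity of $F$. So the
vector $(\tr a'w_i(s))_i$ is bounded uniformly in $s$ and $Z$. It also lies in the range of
$\Theta(s)$. Hence there is
\[
a=\sum_iz_iw_i(s),\qquad |z_i|\le C|s|^{-\ell},
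\]
with $\tr((a-a')w)=0$ for all $w\in\A(x)_s$. Let $w$ act arbitrarily on $F$ and as zero on
the factors not isomorphic to $F$. We find that $a$ acts as $Z$ on $F$.

Given $F'$, choose $Z$ with $\dfc(Z,F')=1$. The function $\dfc(\cdot,F')$ is a seminorm
that vanishes at $I$, and
$\dfc(uv,F')\le\dfc(u,F')\|v\|+\|u\|\dfc(v,F')$. Therefore
\[
1=\dfc(a,F')\le C|s|^{-\ell}\max_j\dfc(a_j(s),F'),
\]
which gives \eqref{e:good}.
\end{proof}

Let $\mathcal F_t$ be generated by $X^\eps$, $W$, and $N$ up to slow time $t$. Given $t$,
let $\rho$ be the end of the first link that starts after $t$. Let $\rho'$ be the time of
the $2D$-th mark after $\rho$. By stationarity, $\rho-t=O_P(\eps)$ and $\rho'-t=O_P(1)$,
uniformly in $t$.

\begin{lm}\label{l:rec}
There are $p>0$ and $M'$ such that the following holds for small $\eps$. Let $A=A^{(i)}$,
$t,h\ge0$, and $E\in\mathcal F_t$. Let $v\in F_i(X^\eps(t))$ be $\mathcal F_t$-measurable.
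Then
\[
\PP\Big(E\cap\big\{|A(t,\rho'+h)v|\ge\eps^{M'}\,\|A(\rho',\rho'+h)\|\,|A(t,\rho)v|\big\}\Big)
\ge p\,\PP(E).
\]
\end{lm}

\begin{proof}
The process after $\rho$ has law $\PP_\chi$ and is independent of $\mathcal F_t$. The gaps
before its successive marks are exponential with rate $\kappa$. Such a gap has the law of
$\zeta+\eps\xi$ with $\xi,\zeta$ independent. Here $\xi$ is exponential with mean one,
while $\zeta$ is zero with probability $\kappa\eps$ and otherwise exponential with rate
$\kappa$. This is checked by Laplace transforms.

Place the part $\eps\xi$ at the end of each odd gap and at the start of each even gap. This
cuts $[\rho,\rho']$ into $D$ probes, which contain the odd marks, and $D+1$ remaining
intervals. Realize each probe by drawing a sample and then choosing one of its $q+1$
matrices uniformly. The law of the process is unchanged, and
\[
A(\rho,\rho')=H_DG^{(D)}_{j_D}H_{D-1}\cdots H_1G^{(1)}_{j_1}H_0 .
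\]
What follows a probe depends on it only through its endpoint. So the indices
$j_1,\dots,j_D$ are independent of the samples, of the $H_i$, of $A(t,\rho)v$, and of
$A(\rho',\rho'+h)$.

Let $\Omega_*$ be the event that all $D$ samples are $M$-good and $\|H_i^{\pm1}\|\le K$ for
all $i$. It is independent of $E$. We claim that $\PP(\Omega_*)\ge p'>0$ for some $K$ and
all small $\eps$. The transition kernel of $X$ over a slow time $\zeta$ is
\[
U_\eps=\kappa\eps I+(1-\kappa\eps)\int_0^\infty\kappa\eps e^{-\kappa\eps u}P_u\,du .
\]
By the mean ergodic theorem, $U_\eps f\to\mu(f)$ in $L^2(\mu)$. The operator
$\mathcal Kf(x)=\E_x[f(y);\text{ the sample is $M$-good}]$ is a contraction of $L^2(\mu)$
that does not depend on $\eps$. Since $\chi\le C\mu$, all samples are good with probability
\[
\chi\big(U_\eps\mathcal K(U_\eps^2\mathcal K)^{D-1}1\big)\to\mu(\mathcal K1)^D>0 .
\]
The norms $\|H_i^{\pm1}\|$ are tight by \eqref{e:mom}, and the claim follows.

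Fix an outcome in $\Omega_*$ and a unit vector $w$ in the factor at time $\rho$. We follow
the absolutely convex hull of the images of $w$ under all choices of the indices. Suppose
that, just before a probe, the hull contains the ball of radius $r$ of a proper subspace
$F'$. We have $G_j=G_0a_j$ with $a_0=I$. By \eqref{e:good}, the hull of the images under
the $a_j$ contains this ball and also a vector of norm at most $M^2r$ at distance at least
$\eps^Mr$ from $F'$. It therefore contains a ball of radius $c\eps^Mr$ in a subspace of
dimension $\dim F'+1$. The maps $G_0$ and $H_i$ change radii by bounded factors.

After $D$ probes, the hull contains a ball of radius $c\eps^{MD}$ of the whole factor. So
for some choice of the indices,
$|A(\rho,\rho'+h)w|\ge c\eps^{MD}\|A(\rho',\rho'+h)\|$. Take $w$ proportional to
$A(t,\rho)v$. The lemma follows with $M'=MD+1$ and $p=p'(q+1)^{-D}$.
\end{proof}

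\begin{proof}[Proof of Theorem \ref{t:main}]
Part (i) is in Lemma \ref{l:weak}. By Lemma \ref{l:theta}, it remains to prove that
$\liminf\Lambda_k^\eps\ge\bar\Lambda_k$ along every sequence satisfying \eqref{e:theta}. We
may pass to subsequences. The inequality holds for $k=0$ and $k=d$. The function
$k\mapsto\Lambda_k^\eps$ is concave, and $k\mapsto\bar\Lambda_k$ is affine between
consecutive gaps of the averaged spectrum. So we may assume that
$\gamma:=\bar\lambda_k-\bar\lambda_{k+1}>0$. Put
\[
\Lambda=\bar\Lambda_k,\qquad n=\frac{c_0}{2D}\ln(1/\eps).
\]
Let $s_2(\cdot)$ denote the second singular value, taken to be zero in dimension one. Apply
Lemma \ref{l:log} with $k-1$, $k$, and $k+1$. For the action on $V$ and $n\le t\le2Dn$, it
gives
\begin{equation}\label{e:sv}
t^{-1}\ln\|Y(t)\|\to\Lambda,\qquad t^{-1}\ln s_2(Y(t))\to\Lambda-\gamma
\qquad\text{in probability.}
\end{equation}

\emph{Step 1: one factor has the full growth rate.} We may assume that the length $m\le D$
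of the flags is constant. For $1\le j\le m$, let $Y_j=Y(2n(j-1),2nj)$. Let $Y_j'$ be the map
it induces on the factor $F_{m+1-j}$. Inserting the orthogonal projection onto $L_{m-j}$
after $Y_j$ and telescoping, we obtain
\[
\|Y_m\cdots Y_1\|\le\sum_{j=1}^m\|Y_j'\|\prod_{i\ne j}\|Y_i\| .
\]
The variables $Z_j=(2n)^{-1}\ln\|Y'_j\|$ are tight. By \eqref{e:sv}, they satisfy
$\max_jZ_j\to\Lambda$ in probability.

Shift the $j$-th interval so that it begins at the end of the first link starting after
time $2n(j-1)$. By \eqref{e:shift}, this changes $Z_j$ by $o_P(1)$. It also makes $Z_j$
independent of $\mathcal F_{2n(j-1)}$. Thus any limit in law of $(Z_1,\dots,Z_m)$ has
independent coordinates whose maximum is $\Lambda$. One of them must equal $\Lambda$ almost
surely. Along a subsequence we have found a factor whose cocycle $A$ satisfies
\begin{equation}\label{e:top}
(2n)^{-1}\ln\|A(0,2n)\|\to\Lambda\quad\text{in probability.}
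\end{equation}

\emph{Step 2: fast growth persists.} Fix $0<\eta<\gamma/12$ and put $A_j=A((j-1)n,jn)$. Let
$\Omega_j$ be the event
\[
\max(\|A_j\|,\|A_{j+1}\|)\le e^{(\Lambda+\eta)n},\qquad
s_2(A_j)\le e^{(\Lambda-\gamma+\eta)n},\qquad
\|A_{j+1}A_j\|\ge e^{(2\Lambda-\eta)n}.
\]
By \eqref{e:sv}, \eqref{e:top}, and stationarity, $\PP(\Omega_j)\to1$ uniformly in $j$. We
claim that on $\Omega_j$, for large $n$ and every $v$,
\begin{equation}\label{e:AP}
|A_jv|\ge e^{(\Lambda-\gamma/2)n}|v|\quad\Longrightarrow\quad
|A_{j+1}A_jv|\ge e^{(\Lambda-3\eta)n}|A_jv| .
\end{equation}
After rescaling the matrices we may take $\Lambda=0$. Write $A_j$ as a rank-one map, with
range spanned by a unit vector $u$, plus a remainder of norm $s_2(A_j)$. Then
\[
e^{-\eta n}\le\|A_{j+1}A_j\|\le e^{\eta n}|A_{j+1}u|+e^{(2\eta-\gamma)n},
\]
so $|A_{j+1}u|\ge\frac12e^{-2\eta n}$. The vector $w=A_jv$ lies within
$e^{(\eta-\gamma/2)n}|w|$ of the line through $u$. Hence
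$|A_{j+1}w|\ge(\frac14e^{-2\eta n}-e^{(2\eta-\gamma/2)n})|w|$, which proves \eqref{e:AP}.

On $\Omega_{j+1}$ we have $\|A_{j+1}\|\ge e^{(\Lambda-2\eta)n}$. Iterating \eqref{e:AP}
from a top singular vector gives
\begin{equation}\label{e:long}
\|A(jn,(j+r)n)\|\ge e^{(\Lambda-3\eta)rn}\qquad\text{on }
\Omega_{j+1}\cap\dots\cap\Omega_{j+r}.
\end{equation}

\emph{Step 3: recovery.} Let $v_0$ be an $\mathcal F_0$-measurable unit vector in the
factor, and put $v_j=A_jv_{j-1}$. Call block $j$ \emph{fast} if
$|v_j|\ge e^{(\Lambda-\gamma/2)n}|v_{j-1}|$. Let $E_j$ be the event that it is not fast,
and let $f_j=\PP(E_j)$. By \eqref{e:AP}, on $\Omega_j$ a fast block $j$ is followed by a
fast block.

Fix an integer $r\ge16DM'/(c_0\gamma)$, so that $\eps^{M'}\ge e^{-\gamma rn/8}$. Apply
Lemma \ref{l:rec} with $t=jn$, $h=rn$, $E=E_j$, and $v=v_j$. Remove the time shifts by
\eqref{e:shift}, at the cost of a factor $e^{-\gamma rn/8}$, and use \eqref{e:long}. With
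probability at least $pf_j-o(1)$, the event $E_j$ occurs and
\[
|v_{j+r}|\ge e^{-\gamma rn/4}e^{(\Lambda-3\eta)rn}|v_j|\ge e^{(\Lambda-\gamma/2)rn}|v_j| .
\]
In that case one of the blocks $j+1,\dots,j+r$ is fast. On
$\Omega_j\cap\dots\cap\Omega_{j+r}$, block $j+r$ is then fast. It is also fast there if
block $j$ was. Therefore
\[
f_{j+r}\le(1-p)f_j+o(1).
\]
The error terms concern only norms of the stationary cocycle, so they are uniform in $j$.
It follows that $\limsup_{j\to\infty}f_j\to0$ as $\eps\to0$.

By \eqref{e:mom}, $\E(\ln^+\|A_{j+1}^{-1}\|)^2\le Cn^2$. So \eqref{e:AP} and the
Cauchy--Schwarz inequality give
\[
\E\ln\frac{|v_{j+1}|}{|v_j|}\ge(\Lambda-3\eta)n-Cn\sqrt{f_j+\PP(\Omega_j^c)} .
\]
Sum over $j$ and use $|v_j|\le\|Y(jn)\|$. We obtain
$\Lambda_k^\eps\ge\Lambda-3\eta-o(1)$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Linearizable Systems and Switched Systems}\label{s:app}
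\subsection{Instability of the Slow Component}
Consider the fully coupled system
\begin{equation}\label{e:NL}
\begin{cases}
\displaystyle dY_1=\eps^{-1}b_1(Y_1,Y_2)dt+\eps^{-1/2}\sigma_1(Y_1,Y_2)dW^{(1)}
+\int\gamma_1(Y_1(t-),Y_2(t-),\phi)\wdt N_1^\eps(dt,d\phi),\\[1.5ex]
\displaystyle dY_2=b_2(Y_1,Y_2)dt+\sigma_2(Y_1,Y_2)dW^{(2)}
+\int\gamma_2(Y_1(t-),Y_2(t-),\phi)\wdt N_2(dt,d\phi).
\end{cases}
\end{equation}
The noises are independent, and the jump intensities are $\eps^{-1}\nu_1$ and $\nu_2$. This
is the system of \cite[Section 3.2]{NNNY}, except that $\sigma_2$ and $\gamma_2$ may now
depend on the fast variable.

\begin{asp}\label{a:3}
The measures $\nu_1,\nu_2$ are finite, and $\gamma_1(0,0,\cdot)\in L^2(\nu_1)$. The
coefficients are $C^1$ in $(y_1,y_2)$ with uniformly bounded derivatives, and
$b_2,\sigma_2,\gamma_2$ vanish at $y_2=0$. The fast process $X$, obtained by setting
$Y_2=0$ and $\eps=1$, satisfies Assumption \ref{a:1}. The matrices
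$(I+\partial_{y_2}\gamma_2(y_1,0,\phi))^{-1}$ exist and are bounded.
\end{asp}

The linearization at $y_2=0$ has the form \eqref{e:Y}. Its coefficients are the
$y_2$-derivatives of $b_2$, of the columns of $\sigma_2$, and of $\gamma_2$.

\begin{cor}\label{c:NL}
Let Assumption \ref{a:3} hold. If $\bar\lambda_1<0$, the linearization is almost surely
exponentially stable for all small $\eps$. If $\bar\lambda_1>0$, then for all small
$\eps\notin\mathcal E$, almost every unit vector $v$, and every $K>0$, the solution of
\eqref{e:NL} with $Y_1(0)\sim\mu$ and $Y_2(0)=rv$ satisfies
\[
\lim_{r\downarrow0}\PP\Big\{\sup_{t\ge0}|Y_2(t)|>Kr\Big\}=1 .
\]
\end{cor}

\begin{proof}
The first claim is Theorem \ref{t:main}(i). In the second case $\lambda_1^\eps>0$ by
Theorem \ref{t:main}(ii). The theorems of Oseledets and Fubini give
$|Y^\eps(t)v|\to\infty$ almost surely, for almost every $v$.

Write $b_2(y_1,y_2)=\int_0^1\partial_{y_2}b_2(y_1,uy_2)du\;y_2$, and similarly for
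$\sigma_2$ and $\gamma_2$. Then $Y_2/r$ solves a linear equation with bounded coefficients.
As $r\to0$, these converge in probability to the coefficients of \eqref{e:Y}. By Gronwall's
inequality, $Y_2(t)/r\to Y^\eps(t)v$ in probability for each $t$. Letting $t\to\infty$
finishes the proof.
\end{proof}

Conditions under which a negative exponent gives local stability of a nonlinear system can
be found in \cite{NNNY,FS24}.

\subsection{A Conjecture on Randomly Switched Systems}
Let $\mathbf A=(A_1,\dots,A_m)$ be real $d\times d$ matrices, and consider
$\dot y=A_{i(t)}y$. Following \cite{CMMS}, let $\lambda_{\rm d}(\mathbf A)$ be the maximal
growth rate over all switching signals $i(\cdot)$. Let $\lambda_{\rm p}^{\sup}(\mathbf A)$
be the supremum of the expected top exponent over all continuous-time Markov chains on
$\{1,\dots,m\}$. Let $\lambda(M)$ be the largest real part of an eigenvalue of $M$.

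Chitour, Mazanti, Monmarch\'e, and Sigalotti proved that
$\lambda_{\rm p}^{\sup}(\mathbf A)=\lambda_{\rm d}(\mathbf A)$ forces
$\lambda(M)=\lambda_{\rm d}(\mathbf A)$ for some $M$ in the convex hull of $\mathbf A$.
They conjectured the converse and proved it for $d\le3$ \cite[Section 3]{CMMS}.

\begin{cor}\label{c:conj}
In every dimension, $\lambda_{\rm p}^{\sup}(\mathbf A)\ge\lambda(M)$ for all $M$ in the
convex hull of $\mathbf A$. Consequently,
$\lambda_{\rm p}^{\sup}(\mathbf A)=\lambda_{\rm d}(\mathbf A)$ if and only if
$\lambda(M)=\lambda_{\rm d}(\mathbf A)$ for some such $M$.
\end{cor}

\begin{proof}
Write $M=\sum_ic_iA_i$ as a convex combination. Let $X$ be resampled from $(c_i)$ at rate
one. Then $\beta(t)\le Ce^{-t}$, so Theorem \ref{t:main}(iii) gives
$\lambda_1^\eps\to\lambda(M)$. The equivalence follows from
$\lambda_{\rm p}^{\sup}\le\lambda_{\rm d}$ and the implication recalled above.
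\end{proof}

\section{Stabilization by a Slowly Mixing Environment}\label{s:stab}
By Theorem \ref{t:main}, a sufficiently fast environment with $\beta(t)=o(1/\ln t)$ cannot
stabilize an equation with $\bar\lambda_1>0$. At the borderline rate this becomes possible,
already for a planar ordinary differential equation.

\begin{thm}\label{t:sharp}
There are a process $X$ satisfying Assumption \ref{a:1} and a bounded function
$B:\Sc\to\R^{2\times2}$ with the following properties. We have $\beta(t)=O(1/\ln t)$ and
$\PP_\chi(\tau>t)=O(1/(t\ln t))$. For $\dot Y=B(X(t/\eps))Y$ and $\eps_j=2^{-2^j}$,
\[
\limsup_{j\to\infty}\lambda_1^{\eps_j}<0<\bar\lambda_1 .
\]
\end{thm}

\begin{proof}
\emph{The environment.} For $j\ge3$, put $T_j=2^{2^j}$ and $p_j=64/(T_j\ln T_j)$. Then
$\sum p_j<1$ and $\ell:=1+3\sum p_jT_j<\infty$. Let $\Sc$ be a star of segments of lengths
$3T_j$, joined at a point $o$. In each \emph{round}, $X$ rests at $o$ for an exponential
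time $\xi$ of mean one. Then, with probability $p_j$, it jumps to the far end of segment
$j$ and slides back to $o$ at unit speed. With the remaining probability it makes no
excursion. Rounds are independent and have mean length $\ell$, so Assumption \ref{a:1}
holds.

Under $\mu$, the time needed to reach $o$ exceeds $u$ with probability at most
$C\sum_{3T_j>u}p_jT_j\le C/\ln u$. Now take two copies of $X$ that reach $o$ before time
$t^{1/8}$. Give them the same excursions in their next $\lfloor\sqrt t\rfloor$ rounds. Their
total rest times have a Gamma law. These can be coupled so that both copies finish the
rounds simultaneously, except with probability $O(t^{1/8}/t^{1/4})$. By Markov's
inequality, they finish before time $t$ except with probability $O(t^{-1/2})$. Hence
$\beta(t)=O(1/\ln t)$. The proof of Lemma \ref{l:theta} then gives the bound on $\tau$.

\emph{The matrices.} Let $r+r^{-1}=3$, and put
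\[
B_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
B_1=\frac\pi2\begin{pmatrix}0&r\\-r^{-1}&0\end{pmatrix},\quad
B_2=\frac\pi2\begin{pmatrix}0&r^{-1}\\-r&0\end{pmatrix},\quad B_3=-B_1-B_2 .
\]
Set $B(o)=B_0$. On the three successive thirds of each excursion, let $B$ equal $B_1$,
$B_2$, $B_3$. Then $\bar B=B_0/\ell$ and $\bar\lambda_1=1/\ell$. An excursion of type $i$
produces the matrix $H(\eps T_i)$, where $H(s)=e^{sB_3}e^{sB_2}e^{sB_1}$. We have
$B_1^2=B_2^2=-(\pi/2)^2I$ and $B_3^2=-(3\pi/2)^2I$. Therefore
\[
H(s)=I+O(s^2),\qquad H(s)=I\ \text{ for }s\in4\mathbb Z,\qquad
H(1)\text{ is antidiagonal with determinant }1 .
\]
In particular, $H(1)^2=-I$ and $H(1)e^{tB_0}=e^{-tB_0}H(1)$.

\emph{The exponent.} Let $\eps=\eps_j=1/T_j$. Excursions of type $i>j$ then have no effect,
and those of type $j$ exchange the two axes. Put
$m=\lceil\frac1{4\eps}\ln(1/\eps)\rceil$ and $n=\eps m$, so that $mp_j\to16$. Let $G$ be
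the product of the matrices of the first $m$ rounds. By subadditivity,
\begin{equation}\label{e:sub}
\ell\lambda_1^\eps\le n^{-1}\E\ln\|G\| .
\end{equation}

Let $G'$ be the same product with the excursions of types $i<j$ deleted. Let $K$ be the
number of excursions of type $j$. Then $G'=H(1)^Ke^{SB_0}$ with
$S=\eps\sum_{i\le m}\pm\xi_i$, where the sign changes at each excursion of type $j$. Thus
$1\le\|G'\|\le Ce^{|S|}$ and
\[
\E S^2\le\eps^2m\Big(2+2\sum_{i\ge1}(1-2p_j)^i\Big)=\frac{n^2}{mp_j}.
\]
Let $\Xi$ be the sum of $\|H-I\|$ over the deleted excursions. Then
$\E\Xi\le Cm\eps^2\sum_{i<j}p_iT_i^2\le Cn\eps T_{j-1}=Cn\sqrt\eps$. Since
$\eps\sum\xi_i=n+o_P(1)$, $K=O_P(1)$, and $e^n=O(\eps^{-1/4})$,
\[
\|G-G'\|\le(e^\Xi-1)\,e^{\eps\sum\xi_i}\,\|H(1)\|^K=o_P(1).
\]
So $n^{-1}\ln\|G\|\le|S|/n+o_P(1)$. The left side is uniformly integrable, because it lies
between $0$ and $n^{-1}(\eps\sum\xi_i+CK+\Xi)$, which tends to $1$ in $L^1$. By
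\eqref{e:sub}, $\limsup_j\lambda_1^{\eps_j}\le1/(4\ell)$.

Finally, replace $B$ by $B-I/(2\ell)$. The averaged exponent becomes $1/(2\ell)$, while
$\limsup_j\lambda_1^{\eps_j}\le-1/(4\ell)$.
\end{proof}

\section{Conclusion}\label{s:con}
For an irreducible, positive recurrent fast process, the averaged equation determines the
limit of the whole Lyapunov spectrum, apart from a thin set of time-scale ratios. This set
disappears at mixing rate $o(1/\ln t)$ and can be present at rate $O(1/\ln t)$.

Several questions remain. We assumed bounded coefficients and a finite jump intensity in
the slow equation; small jumps of infinite intensity would destroy the analytic dependence
on $\sqrt\eps$ that we used. We have not obtained a rate of convergence, and we do not know
whether the bound \eqref{e:thin} on the exceptional set is optimal. For nonlinear systems,
Corollary \ref{c:NL} gives unbounded amplification of small perturbations, but not escape
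from a fixed neighborhood of the equilibrium.

\end{document}
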